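\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{fullpage}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\used}{\mathit{used}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\allowdisplaybreaks

\begin{document}

\title{Deterministic Submodular Maximization with a Nearly-tight\\ Tradeoff between Approximation and Adaptivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many rounds of parallel value queries a deterministic algorithm needs to obtain a $1-1/e-\eps$ approximation for monotone submodular maximization under a cardinality constraint. The standard parallel algorithms are randomized and take $O(\log n/\eps^2)$ rounds, while for small $\eps$ the best published lower bound grows only as $\eps^{-1/3}$. We show that the deterministic answer is linear in $1/\eps$. For $\eps\ge n^{-\Omega(1)}$, every deterministic algorithm with polynomially many queries needs $\Omega\big(\frac{\log n}{\eps\log(\eps^{-1}\log n)}\big)$ rounds, and quasi-polynomially many queries save at most a poly-logarithmic factor. Conversely, we give a deterministic algorithm that takes $O(\log n/\eps)$ rounds with $n^{O(\log n)}$ queries per round, or $O(n^{\delta}/\eps)$ rounds with polynomially many queries for any fixed $\delta>0$. The hard functions are built from Kolmogorov complexity. The same technique shows that estimating the multilinear extension deterministically, even to within a small constant, takes $n^{\Omega(\log n/\log\log n)}$ queries.
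\end{abstract}

\section{Introduction}

Choosing $k$ out of $n$ elements so as to maximize a monotone submodular function is a basic problem in combinatorial optimization and machine learning. The Greedy algorithm solves it to within a factor of $1-1/e$ \cite{NWF78}, and polynomially many value queries cannot guarantee a better constant \cite{NW78}. Greedy uses no randomness, but it makes its $k$ decisions one after another. Balkanski and Singer \cite{BS18} proposed the following measure of how sequential an algorithm is.

\begin{definition}[\cite{BS18}]
An algorithm is {\bf $T$-adaptive} if its oracle queries can be arranged in $T$ rounds so that the queries of each round depend only on answers received in earlier rounds.
\end{definition}

Ene and Nguy\~{\^{e}}n \cite{EN19} asked whether fewer rounds must come with a worse approximation. They showed that $O(\log n/\eps^2)$ rounds suffice for a $1-1/e-\eps$ approximation, as did several works of the same period \cite{BRS19a,FMZ19,CQ19}. In the other direction, $\Omega(\log n/\log\log n)$ rounds are necessary for any constant approximation \cite{BS18}, and Li, Liu, and Vondr\'ak \cite{LLV20} showed that a $1-1/e-\eps$ approximation requires $\Omega(\min\{1/\eps,\ (\log^2 n/\eps)^{1/3}\})$ rounds.

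These algorithms give up two features of Greedy: they lose $\eps$ in the approximation, and they rely on random sampling. Even the continuous algorithms \cite{CQ19,ENV19} need an oracle for the multilinear extension, which is implemented by sampling. Derandomization has been very successful for sequential submodular maximization \cite{BF24,BF25}, so it is natural to ask

\begin{center}
\emph{What is the tradeoff between adaptivity and approximation without randomness?}
\end{center}

We show that the number of rounds is linear in $1/\eps$. Our main result is the lower bound.

\begin{theorem}
\label{thm:lower}
There is a constant $c>0$ such that the following holds for all sufficiently large $n$, all $\eps\in[n^{-c},c]$, and all $m\ge n$. Suppose that a deterministic $T$-adaptive algorithm with at most $m$ queries per round achieves a $1-1/e-\eps$ approximation for maximizing a monotone submodular function on $n$ elements subject to a cardinality constraint. Then
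\[ T+1\ \ge\ \frac{c\,\log^2 n}{\eps\cdot\log m\cdot\log(\eps^{-1}\log n)}. \]
\end{theorem}

\begin{theorem}
\label{thm:upper}
For every $\eps\in(0,1)$ and every integer $\rho\in[2,n]$, there is a deterministic $O(\rho\log n/\eps)$-adaptive algorithm that achieves a $1-1/e-\eps$ approximation for the same problem. In each round, its number of queries and its additional running time are $2^{O(\log^2 n/\log\rho)}$.
\end{theorem}

With $n^{\Theta(\log n)}$ queries per round (take $\rho=2$), the two theorems place the deterministic adaptivity between $\Omega(1/(\eps\log n))$ and $O(\log n/\eps)$. With polynomially many queries, they place it between $\Omega\big(\frac{\log n}{\eps\log(\eps^{-1}\log n)}\big)$ and $O(n^\delta/\eps)$ for every fixed $\delta>0$. In particular, when $\eps$ is a small inverse power of $n$, the exponent of $1/\eps$ is exactly $1$.

The proof of Theorem~\ref{thm:lower} also rules out the most direct route to derandomization, which is to evaluate the multilinear extension $F$ of $f$ without sampling. The difficulty of doing so is the main obstacle discussed in \cite{BF25}.

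\begin{theorem}
\label{thm:multilinear}
Consider a deterministic algorithm, of unrestricted adaptivity, that estimates $F(x)$ to within an additive error of $1/3000$ for every monotone submodular $f:2^V\to[0,1]$ and every $x\in[0,1]^V$. Then it makes $n^{\Omega(\log n/\log\log n)}$ queries in the worst case.
\end{theorem}

\medskip\noindent
{\bf Comparison to \cite{BS18,LLV20}.}
The earlier lower bounds hold for randomized algorithms, and we know of no stronger published bound for deterministic ones. For polynomially many queries and $\eps\ge1/\mathrm{polylog}(n)$, Theorem~\ref{thm:lower} gives $\Omega\big(\frac{1}{\eps}\cdot\frac{\log n}{\log\log n}\big)$, which is at least the \emph{product} of the two earlier bounds. For smaller $\eps$, it raises the exponent of $1/\eps$ from $1/3$ to $1$. It also applies to algorithms that use $b$ random bits, with $m2^b$ in place of $m$ and one more round, since all of the $2^b$ executions can be run in parallel.

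\medskip\noindent
{\bf Comparison to \cite{AUV26}.}
Following \cite{CUV26}, Adamczyk, Ueltzen, and Vondr\'ak recently constructed a distribution with polynomial support that approximates $F(\frac12,\dots,\frac12)$ to within any fixed accuracy, simultaneously for all non-negative submodular functions. Theorem~\ref{thm:multilinear} shows that this cannot be extended to all points $x$, even by an adaptive algorithm. Their argument compares Gaussian vectors, and we do not use it.

\medskip\noindent
{\bf What we do not prove.}
Theorem~\ref{thm:lower} says nothing about algorithms with unrestricted randomness, and for constant $\eps$ it only matches the bound of \cite{BS18}. Our algorithm needs quasi-polynomially many queries to reach logarithmic adaptivity. We do not settle whether polynomially many queries and poly-logarithmically many rounds suffice for constant $\eps$.

\subsection{Our techniques}

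The weakness of a deterministic algorithm is that each of its queries has a short description, namely its position in the list of queries of the current round. A typical set of $k$ elements needs about $k\log n$ bits. We would like to reward a set for being hard to describe, so that the algorithm never sees a good set. The queries can overlap in arbitrary ways, and this makes it difficult to lower all of their values while keeping the function submodular.

Kolmogorov complexity nearly does this for us. It satisfies the submodular inequality up to a logarithmic error \cite{HRSV00,SJS10}. On the sets that we consider, the error is $O(\log(\eps^{-1}\log n))$ bits, whereas a typical element contributes $\log n$ bits. We use complexity as a perturbation of relative size $\Theta(\eps)$ inside the function $1-e^{-|S|/k}$, whose curvature absorbs the error. Using this curvature to pay for a penalty is an idea from \cite{LLV20}. The ratio between the contribution of an element and the error accounts for the logarithmic factor in Theorem~\ref{thm:lower}.

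Two further steps are needed. First, the answers reveal complexities, so the algorithm can find more complex sets as it goes. We let a description refer to the queries of any round, and charge a fee that grows linearly with the round. Later rounds then have essentially no effect on earlier answers. Second, we hide a solution of value close to $1$, in the manner of \cite{NW78,Von13}. The function has to be almost linear on this solution, so no curvature is left there to absorb the error. We handle this by measuring the complexity of a sparse random sample of each set. Such a sample makes only a few hidden elements easy to describe, and this lets us replace their contribution by an additive one.

Our algorithm has the add-or-filter structure of \cite{BS18,EN19}, with the decreasing thresholds of \cite{BV14}. It tests each element of a sequence against the elements before it, as in \cite{KUW88,BRS19b,CDK21}. The new ingredient is that the sequences come from the Nisan--Wigderson generator \cite{NW94}, with the weak designs of \cite{RRV02}. We apply its reconstruction argument to the marginal gains, in the information-theoretic way of \cite{Tre01}. If no generated sequence is good, the argument produces a small set on top of which most elements have a low marginal gain, and this is what a filtering step needs.

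\subsection{Preliminaries and notation}

The ground set is $V=\{1,\dots,n\}$, and logarithms are in base $2$. We write $S+e$ for $S\cup\{e\}$ and $f(A|S)$ for $f(A\cup S)-f(S)$. For a set function $g$ and distinct elements $e,e'\notin S$, let
\[ \partial_e g(S)=g(S+e)-g(S),\qquad \partial_{ee'}g(S)=\partial_e g(S+e')-\partial_e g(S). \]
A function $f:2^V\to\R_{\ge0}$ is \emph{monotone} if all $\partial_e f\ge0$, and \emph{submodular} if all $\partial_{ee'}f\le0$. We let $\OPT$ be a set of size at most $k$ that maximizes $f$. The \emph{multilinear extension} $F(x)$ is the expected value of $f$ on a random set that contains each $e$ independently with probability $x_e$.

We write $S(p)$ for a random subset of $S$ that keeps each element independently with probability $p$. If $g(S)=\E[h(S(p))]$, then
\begin{equation}
\label{eq:sample}
\partial_e g(S)=p\,\E[\partial_e h(S(p))],\qquad \partial_{ee'}g(S)=p^2\,\E[\partial_{ee'}h(S(p))].
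\end{equation}
Suppose that $\varphi:\R\to\R$ is non-decreasing and $\varphi'$ is Lipschitz. Let $I$ be an interval that contains the values of $g$ on $S$, $S+e$, $S+e'$, $S+e+e'$, as well as the point $g(S)+\partial_eg(S)+\partial_{e'}g(S)$. Splitting the second difference at this point gives
\begin{equation}
\label{eq:chain}
\partial_{ee'}(\varphi\circ g)(S)\le \sup_I\varphi'\cdot\max\{0,\partial_{ee'}g(S)\}+\sup_I|\varphi''|\cdot|\partial_eg(S)|\,|\partial_{e'}g(S)|.
\end{equation}

Let $K(x|z)$ be the prefix Kolmogorov complexity of a finite object $x$ given $z$. Sets are encoded as sorted lists. We need only the following standard facts, in which the hidden constants do not depend on $x,y,z$.

\begin{theorem}[see \cite{LV08}]
\label{thm:K}
\leavevmode
\begin{enumerate}
\item (Kraft) $\sum_x 2^{-K(x|z)}\le1$.
\item (Coding) If a fixed algorithm computes from $z$ a finitely supported distribution $P$ with rational probabilities, then $K(x|z)\le\log(1/P(x))+O(1)$.
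\item (Processing) If a fixed algorithm computes $x$ from $y$, $z$, and $j$ extra bits, then $K(x|z)\le K(y|z)+O(j+1)$. If it computes $z$ from $z'$ and $j$ extra bits, then $K(x|z')\le K(x|z)+O(j+1)$.
\item (Symmetry of information) $K(x,y|z)=K(x|z)+K(y|x,z)\pm O(\log(K(x|z)+2))$.
\end{enumerate}
\end{theorem}

\section{Lower Bound for Deterministic Algorithms}
\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Let $c_0\ge1$ be the absolute constant from Lemma~\ref{lem:complexity} below, and set
\begin{gather*}
\ell=\log n,\qquad \Lambda=\frac{\ell}{\eps},\qquad \theta=\frac{10c_0\log\Lambda}{\ell},\qquad \gamma=8\eps,\qquad \eta=\frac{\gamma}{100},\qquad q=\Big\lfloor\frac{1}{200\gamma\theta}\Big\rfloor,\\
u=\lceil\Lambda^5\rceil,\qquad k=qu,\qquad M=\lceil2k\ln(1/\eta)\rceil,\qquad L=\log m+10\ell,\qquad a=\lceil2L/\ell\rceil.
\end{gather*}
Here $\gamma$ is the size of the perturbation, $\theta$ is the relative error in the submodular inequality, $1/u$ is the sampling rate, and $L$ is the fee per round. Sets with at least $M$ elements will all have the value $1-\eta$.

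Fix a deterministic algorithm with $T$ rounds and at most $m$ queries per round. We show that it fails for the cardinality bound $k$ whenever
\begin{equation}
\label{eq:few}
(T+1)L\le q\ell/4.
\end{equation}
The theorem follows, because $L\le11\log m$ and $q=\Omega(\ell/(\eps\log\Lambda))$. If $c$ is small, $n$ is large, and (\ref{eq:few}) holds, then
\begin{equation}
\label{eq:params}
\begin{gathered}
\gamma\le\tfrac1{200},\qquad \tfrac1\ell\le\theta\le\tfrac1{2500},\qquad 20\le a\le q\le\tfrac{\Lambda}{1600},\qquad T+1\le q,\qquad \tfrac{\gamma\theta}{u}\le\tfrac1{200k},\\
k\le\Lambda^6,\qquad M\le3k\ell\le\Lambda^8,\qquad Mk\le\sqrt n,\qquad \eta k\ge\Lambda^4.
\end{gathered}
\end{equation}
Since $\Lambda\ge\log n$, all $o(1)$ terms below tend to zero uniformly in $\eps$ and $m$.

\begin{algorithm}[h]
\caption{The adversary. It interacts with a deterministic $T$-adaptive algorithm.}
\label{alg:adversary}
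\begin{algorithmic}[1]
\State $z_0=(n,u)$
\For{$t=1,\dots,T+1$}
  \State Let $\cQ_t$ be the list of queries of round $t$; for $t=T+1$, it consists of the output set
  \State $z_t=(z_0,\cQ_1,\dots,\cQ_t)$
  \State Let $C_t(Y)=\min_{1\le r\le t}\{(r-1)L+K(Y|z_r)\}$ \label{line:C}
  \State Let $d_t(Y)=|Y|-C_t(Y)/\ell$ and $D_t(S)=u\,\E[d_t(S(1/u))]$
  \For{each $A\in\cQ_t$}
    \If{$A$ was answered in an earlier round}
      \State Repeat that answer
    \ElsIf{$|A|\ge M$}
      \State Answer $1-\eta$
    \Else
      \State Answer $1-\max\{\eta,\ \exp(-(|A|-\gamma D_t(A))/k)\}$ \label{line:answer}
    \EndIf
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

The adversary is given in Algorithm~\ref{alg:adversary}. It does not need to be computable. We call a set \emph{listed} if it belongs to some $\cQ_t$ and has fewer than $M$ elements. We write $C,d,D,z$ for $C_{T+1},d_{T+1},D_{T+1},z_{T+1}$.

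The quantity $D(S)$ is roughly the number of elements of $S$ that are easy to describe from a sample of the others. It is a large fraction of $|S|$ for a query of size $k$ (see Lemma~\ref{lem:listed}), so the output loses $\Omega(\gamma)$ compared to $1-1/e$. Most of the work goes into constructing a monotone submodular function that agrees with all of the answers and has a feasible solution of value at least $1-2\eta$.

\subsection{The analysis of Algorithm~\ref{alg:adversary}}

We start with two general lemmas, which we use again in Section~\ref{sec:multilinear}. The first one says that $C_t$ is approximately submodular.

\begin{lemma}
\label{lem:complexity}
There is an absolute constant $c_0\ge1$ with the following property. Let $M\ge2$, $1\le t\le M$, $L\ge0$, and $\Delta\ge c_0\log(M\ell)$. Let $z_r=(z_0,\cQ_1,\dots,\cQ_r)$, where $z_0$ specifies $n$ and the lists are arbitrary, and define $C_t$ as on line~\ref{line:C}. For all $|Y|\le M$ and all distinct $e,e'\notin Y$, we have
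\[ K(e|Y,z_t)-\Delta\le\partial_eC_t(Y)\le\ell+\Delta\qquad\text{and}\qquad\partial_{ee'}C_t(Y)\le\Delta. \]
\end{lemma}
\begin{proof}
Let $\xi$ stand for any error term of size $O(\log(M\ell))$. The pair $(Y,e)$ determines the set $Y+e$, and it is determined by this set together with the position of $e$ in it. All of the sets involved have complexity $O(M\ell)$. Symmetry of information therefore gives, for every $r$ and every $Y$ of size at most $M+1$,
\begin{equation}
\label{eq:soi}
K(Y+e|z_r)=K(Y|z_r)+K(e|Y,z_r)\pm\xi.
\end{equation}
Apply (\ref{eq:soi}) with the index $r$ that attains $C_t(Y)$. Since $K(e|Y,z_r)\le\ell+O(1)$, we get $\partial_eC_t(Y)\le\ell+\xi$.

Now let $r$ attain $C_t(Y+e)$. By (\ref{eq:soi}),
\begin{equation}
\label{eq:lowermarg}
C_t(Y+e)\ge(r-1)L+K(Y|z_r)+K(e|Y,z_r)-\xi\ge C_t(Y)+K(e|Y,z_r)-\xi.
\end{equation}
We can compute $z_r$ from $z_t$ and $r$, so $K(e|Y,z_r)\ge K(e|Y,z_t)-\xi$. This proves the lower bound on $\partial_eC_t(Y)$.

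Finally, let $r'$ attain $C_t(Y+e')$. By symmetry we may assume that $r\le r'$. We can compute $(Y,z_r)$ from $(Y+e',z_{r'})$, the number $r$, and the position of $e'$. Hence
\begin{align*}
C_t(Y+e+e')&\le C_t(Y+e')+K(e|Y+e',z_{r'})+\xi\\
&\le C_t(Y+e')+K(e|Y,z_r)+\xi\\
&\le C_t(Y+e')+\partial_eC_t(Y)+\xi.
\end{align*}
The first inequality is (\ref{eq:soi}) with the index $r'$, and the last one is (\ref{eq:lowermarg}).
\end{proof}

The second lemma turns an approximately submodular function into a submodular one.

\begin{lemma}
\label{lem:exp}
Let $\eta\in(0,1)$, and let $\Phi$ be a non-negative monotone function on the sets of size at most $M$.
\begin{enumerate}
\item[(a)] If $\partial_x\Phi(S)\ge0.9\mu$, $\partial_{x'}\Phi(S)\ge0.9\mu'$, and $\partial_{xx'}\Phi(S)\le\mu\mu'/4$ for some $\mu,\mu'\in(0,0.1]$, then $\partial_{xx'}e^{-\Phi}(S)\ge0$.
\item[(b)] Suppose that $\partial_{xx'}e^{-\Phi}(S)\ge0$ for all $|S|\le M-2$ and all $x,x'$, and that $\Phi\ge\ln(1/\eta)$ on the sets of size $M$. Let $f(S)=1-\max\{\eta,e^{-\Phi(S)}\}$ for $|S|\le M$, and let $f(S)=1-\eta$ otherwise. Then $f$ is non-negative, monotone, and submodular.
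\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $\alpha,\alpha',\beta$ be the three differences. We have
\[ e^{\Phi(S)}\,\partial_{xx'}e^{-\Phi}(S)=(1-e^{-\alpha})(1-e^{-\alpha'})-e^{-\alpha-\alpha'}(1-e^{-\beta})\ge(0.85)^2\mu\mu'-\max\{0,\beta\}\ge0. \]
For (b), it is clear that $f$ is non-negative and monotone. If $f(S+x)$ or $f(S+x')$ equals $1-\eta$, then so does $f(S+x+x')$, and $\partial_{xx'}f(S)\le0$ follows from monotonicity. Otherwise $|S|\le M-2$, and $f$ equals $1-e^{-\Phi}$ on $S$, $S+x$, and $S+x'$. It is at most $1-e^{-\Phi}$ on $S+x+x'$, so again $\partial_{xx'}f(S)\le0$.
\end{proof}

We now return to the adversary. By (\ref{eq:params}), Lemma~\ref{lem:complexity} applies with $\Delta=\theta\ell$. Thus, for all $|Y|\le M$,
\begin{equation}
\label{eq:d}
-\theta\le\partial_ed(Y)\le1+\theta-K(e|Y,z)/\ell\le 1+\theta,\qquad \partial_{ee'}d(Y)\ge-\theta.
\end{equation}
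The next lemma shows that every query is penalized, and that later rounds barely change its penalty.

\begin{lemma}
\label{lem:listed}
If $A\in\cQ_t$ is listed, then $D_t(A)\ge(1-\theta)|A|-utL/\ell$ and $0\le D(A)-D_t(A)\le n^{-6}$.
\end{lemma}
\begin{proof}
Let $P$ be the distribution of $Y=A(1/u)$. From $z_t$ we can compute the distribution obtained by choosing a uniformly random member of $\cQ_t$ and sampling it at rate $1/u$. That distribution is at least $P/m$, so
\begin{equation}
\label{eq:code}
K(Y|z_t)\le\log(1/P(Y))+\log m+O(1)\qquad\text{for every }Y\subseteq A.
\end{equation}
The entropy of $P$ is at most $|A|\log(3u)/u\le|A|\theta\ell/u$. Hence $\E[C_t(Y)]\le tL+|A|\theta\ell/u$, which gives the first inequality.

We have $C\le C_t$, and so $D\ge D_t$. Suppose that $C(Y)<C_t(Y)$. Then $K(Y|z_r)<K(Y|z_t)-L$ for some $r>t$. By (\ref{eq:code}) and the choice of $L$, this implies $P(Y)\le O(n^{-10})\,2^{-K(Y|z_r)}$. By Kraft's inequality, the total probability of such sets $Y$ is $O(Tn^{-10})$. Since $0\le C\le C_t=O(M\ell)$, we obtain $D(A)-D_t(A)=O(uMTn^{-10})\le n^{-6}$.
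\end{proof}

Next we choose the hidden solution. It has to be nearly disjoint from every listed set, and a small set must make only a few of its elements easy to describe.

\begin{lemma}
\label{lem:hidden}
There is a set $H$ of size $k$ with the following properties.
\begin{enumerate}
\item[(i)] Every listed set contains at most $a$ elements of $H$.
\item[(ii)] For every $|Y|\le M$, at most $2\ell(|Y|+1)$ elements $e\in H\setminus Y$ satisfy $\partial_ed(Y)>2\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $H$ uniformly at random. A fixed set $W$ contains at least $j$ elements of $H$ with probability at most $(|W|k/n)^j$.

Since $Mk\le\sqrt n$, a listed set violates (i) with probability at most $n^{-a/2}\le2^{-L}$. There are at most $mn$ listed sets, so (i) fails with probability at most $n^{-9}$.

By (\ref{eq:d}), if $\partial_ed(Y)>2\theta$ then $K(e|Y,z)<(1-\theta)\ell$. By Kraft's inequality, at most $n^{1-\theta}\le n/\Lambda^{10}\le n/(2k)$ elements have this property. Therefore $Y$ violates (ii) with probability at most $n^{-2(|Y|+1)}$. The sum of these probabilities over all $Y$ is at most $2n^{-2}$.
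\end{proof}

Fix such a set $H$. From now on all sets have size at most $M$. For a set $S$ we write $Z=S\setminus H$, $X=S\cap H$, and $y=|X|$. The letters $i,i'$ denote elements outside $H$, and $e,e'$ denote elements of $H$.

The following lemma splits the exponent on line~\ref{line:answer} into a part $p$ for $Z$ and a part $v$ for $X$. Its key feature is that $v$ is \emph{exactly} submodular in the hidden elements once more than $a$ of them are present.

\begin{lemma}
\label{lem:split}
Let $p(S)=|Z|-\gamma D(Z)$ and $N=\Lambda^3$. There is a set function $v$ with the following properties.
\begin{enumerate}
\item[(a)] If $y\le a$, then $p(S)+v(S)=|S|-\gamma D(S)$. If $y=0$, then $v(S)=0$.
\item[(b)] We have $v(S)\le k+a$ for all $S$, and $v(H)\ge(1-\eta)k$.
\item[(c)] We have $\partial_ip,\ \partial_ev\in[0.99,1.01]$ and $|\partial_iv|\le2\gamma N/u$.
\item[(d)] We have $\partial_{ii'}p\le\frac1{200k}$, $\ |\partial_{ii'}v|\le4\gamma N/u^2$, and $\partial_{ie}v\le\frac1{10k}$.
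\item[(e)] We have $\partial_{ee'}v(S)\le\frac1{200k}$ for all $S$, and $\partial_{ee'}v(S)\le0$ if $y>a$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first describe the plan. We approximate the contribution of $X$ to $D$ by a sum of one term per hidden element, in which all terms of size $O(\theta)$ are rounded to zero. The error of this approximation is kept in full for $y\le a$, so that the answers do not change, and it is faded out between $y=a$ and $y=2a$. The fading violates submodularity slightly. We repair this with a convex penalty in $y$ whose slope is only $O(\theta)$.

For $Y\subseteq V\setminus H$ and $X\subseteq H$, define
\[ \beta_e(Y)=\max\{0,\partial_ed(Y)-2\theta\},\qquad G(Y,X)=u\,\E\big[d(Y\cup X(1/u))-d(Y)\big]-\sum_{e\in X}\beta_e(Y). \]
By (\ref{eq:d}), we have
\begin{equation}
\label{eq:beta}
0\le\beta_e(Y)\le1,\qquad|\partial_ed(Y)-\beta_e(Y)|\le2\theta,\qquad\beta_e(Y+i)\ge\beta_e(Y)-\theta.
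\end{equation}
Let $\chi(y)=\min\{1,\max\{0,2-y/a\}\}$ and $J(Y,X)=\chi(|X|)\,G(Y,X)$. For $a-1\le y\le2a-1$, let $\omega(y)=7\theta/a$, and add a further $6\theta$ at the two endpoints $y=a-1$ and $y=2a-1$. Let $\omega(y)=0$ for all other $y$. Since $a\ge20$, we have $\sum_y\omega(y)\le20\theta$.

\begin{claim}
\label{cl:J}
Taking differences in the argument $X$, we have $|J|\le a$ and $|\partial_eJ|\le9\theta$. Moreover, $\partial_{ee'}J\ge-\theta/u$ if $y\le a-2$, and $\partial_{ee'}J\ge-\omega(y)$ if $y\ge a-1$.
\end{claim}
\begin{proof}
If $y\ge2a$, all of these quantities are zero. Let $y<2a$. By (\ref{eq:sample}),
\[ \partial_eG(Y,X)=\E[\partial_ed(Y\cup X(1/u))]-\beta_e(Y). \]
The sample $X(1/u)$ is non-empty with probability at most $2a/u$, and two values of $\partial_ed$ differ by at most $2$. With (\ref{eq:beta}), this gives $|\partial_eG|\le2\theta+4a/u\le3\theta$. Since $G(Y,\emptyset)=0$, it follows that $|G|\le6a\theta\le a$. By (\ref{eq:sample}) and (\ref{eq:d}), we also have $\partial_{ee'}G\ge-\theta/u$. Now
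\begin{align*}
\partial_eJ&=\chi(y+1)\,\partial_eG+\big(\chi(y+1)-\chi(y)\big)G,\\
\partial_{ee'}J&=\chi(y+2)\,\partial_{ee'}G+\big(\chi(y+2)-\chi(y+1)\big)(\partial_eG+\partial_{e'}G)\\
&\qquad+\big(\chi(y+2)-2\chi(y+1)+\chi(y)\big)G.
\end{align*}
The function $\chi$ is $(1/a)$-Lipschitz, so $|\partial_eJ|\le3\theta+6\theta$. Consider the three terms of $\partial_{ee'}J$. The first is at least $-\theta/u\ge-\theta/a$. The second is at least $-6\theta/a$, and it is zero for $y\le a-2$. The third is at least $-6\theta$, and it is zero unless $y\in\{a-1,2a-1\}$.
\end{proof}

Let $\psi(y)=\sum_{j=0}^{y-2}(y-1-j)\,\omega(j)$. Then $\psi(y)=0$ for $y\le a$, the increments of $\psi$ lie in $[0,20\theta]$, and $\psi(y+2)-2\psi(y+1)+\psi(y)=\omega(y)$. We define
\[ B(S)=\E_{Y\sim Z(1/u)}\Big[\sum_{e\in X}\beta_e(Y)+J(Y,X)\Big],\qquad v(S)=y-\gamma\big(B(S)+\psi(y)\big). \]

If $y\le a$, then $\chi(y)=1$ and $\psi(y)=0$, so $B(S)=D(S)-D(Z)$. This proves (a).

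We have $B\ge-a$ and $\psi\ge0$, so $v\le k+a$. For $S=H$, the sample $Y$ is empty and $J=0$, so $B(H)\le2\ell$ by Lemma~\ref{lem:hidden}(ii). Thus $v(H)\ge k-\gamma(2\ell+20\theta k)\ge(1-\eta)k$, which proves (b).

By (\ref{eq:sample}) and (\ref{eq:d}), we have $\partial_iD\in[-\theta,1+\theta]$ and $\partial_{ii'}D\ge-\theta/u$. With (\ref{eq:params}), this gives the bounds on $p$ in (c) and (d). By (\ref{eq:beta}) and Claim~\ref{cl:J}, we have $\partial_eB\in[-9\theta,1+9\theta]$, which gives the bound on $\partial_ev$.

By Lemma~\ref{lem:hidden}(ii), the expression inside the expectation that defines $B$ has absolute value at most $2\ell(|Y|+1)+a$. Even if two elements are added to $Y$, the expectation of this bound is at most $2\ell(M/u+3)+a\le N$. Hence (\ref{eq:sample}) gives $|\partial_iB|\le2N/u$ and $|\partial_{ii'}B|\le4N/u^2$. For the mixed difference, we have
\[ \partial_{ie}B(S)=\frac1u\,\E\big[\beta_e(Y+i)-\beta_e(Y)+\partial_eJ(Y+i,X)-\partial_eJ(Y,X)\big]\ge-\frac{19\theta}{u}, \]
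so $\partial_{ie}v\le19\gamma\theta/u\le\frac1{10k}$. This completes (c) and (d).

Finally, $\partial_{ee'}v(S)=-\gamma\big(\E[\partial_{ee'}J(Y,X)]+\omega(y)\big)$, so (e) follows from Claim~\ref{cl:J} and (\ref{eq:params}).
\end{proof}

We can now define the hard function. Let
\[ \varphi(s)=\begin{cases}s/k&\text{if }s\le\eta k,\\ \eta-\ln(1+\eta-s/k)&\text{if }\eta k\le s<(1+\eta)k.\end{cases} \]
The function $e^{-\varphi}$ is convex and decreasing: it is exponential up to $\eta k$, and it follows its tangent line from there on. Let $\Phi_0(S)=p(S)/k+\varphi(v(S))$, which is well defined by Lemma~\ref{lem:split}(b). We obtain $\Phi$ from $\Phi_0$ by changing its values on the listed sets. If a listed set $A$ first appears in round $t$, we put $\Phi(A)=(|A|-\gamma D_t(A))/k$. Let $f$ be the function obtained from $\Phi$ as in Lemma~\ref{lem:exp}(b).

\begin{lemma}
\label{lem:valid}
The function $f$ is non-negative, monotone, and submodular, and it agrees with every answer of the adversary.
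\end{lemma}
\begin{proof}
We check the hypotheses of Lemma~\ref{lem:exp}(b). Once they hold, agreement with the answers is immediate from the definition of $\Phi$.

By Lemma~\ref{lem:split}(a) and (c), a set with $y\le a+2$ has $v(S)\le1.01(a+2)\le\eta k$, so it lies in the range where $\varphi$ is linear. A listed set $A$ has $y\le a$ by Lemma~\ref{lem:hidden}(i), and therefore $\Phi_0(A)=(|A|-\gamma D(A))/k$. By Lemma~\ref{lem:listed},
\begin{equation}
\label{eq:patch}
0\le\Phi-\Phi_0\le n^{-6}=o(1/k^2),\qquad\text{and}\qquad\Phi(S)=\Phi_0(S)\text{ if }y>a.
\end{equation}

Fix $S$ and let $\mu=\varphi'(v(S))$. We have $1/\varphi'(s)=\min\{k,(1+\eta)k-s\}$. Since $v(S)\le k+a$ and $\eta k\ge\Lambda^4$, it follows that
\[ \frac1k\le\mu\le\frac2{\eta k}=o(1),\qquad\gamma\mu\le\frac{200}{k}. \]
On the interval $I=[v(S)-4,v(S)+4]$, we have $\varphi'=(1+o(1))\mu$ and $|\varphi''|\le(\varphi')^2\le2\mu^2$. By Lemma~\ref{lem:split}(c), this interval can be used in (\ref{eq:chain}). Note also that $Nq/u=o(1)$.

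For the first differences, Lemma~\ref{lem:split}(c) and (\ref{eq:patch}) give
\[ \partial_i\Phi(S)\ge\frac{0.99}{k}-2\mu\cdot\frac{2\gamma N}{u}-n^{-6}\ge\frac{0.9}{k},\qquad\partial_e\Phi(S)\ge(0.99-o(1))\mu-n^{-6}\ge0.9\mu. \]
Moreover $\Phi(\emptyset)\ge\Phi_0(\emptyset)=\gamma uC(\emptyset)/(k\ell)\ge0$. Thus $\Phi$ is non-negative and monotone, and it is at least $0.9M/k\ge\ln(1/\eta)$ on the sets of size $M$.

It remains to show that the second differences of $e^{-\Phi}$ at $S$ are non-negative. We consider four cases.

\emph{Two elements outside $H$.} By (\ref{eq:chain}), (\ref{eq:patch}), and Lemma~\ref{lem:split},
\[ \partial_{ii'}\Phi(S)\le\frac1{200k^2}+2\mu\cdot\frac{4\gamma N}{u^2}+2\mu^2\Big(\frac{2\gamma N}{u}\Big)^2+4n^{-6}\le\frac{1}{k^2}\Big(\frac1{200}+O\Big(\frac{Nq}{u}\Big)+o(1)\Big)\le\frac1{4k^2}, \]
where we used $k=qu$. Hence Lemma~\ref{lem:exp}(a) applies.

\emph{One element of $H$.} The function $p$ does not depend on $X$, so in the same way
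\[ \partial_{ie}\Phi(S)\le2\mu\cdot\frac1{10k}+2\mu^2\cdot1.01\cdot\frac{2\gamma N}{u}+4n^{-6}\le\frac{\mu}{k}\Big(\frac15+o(1)\Big)\le\frac{\mu}{4k}. \]
Again Lemma~\ref{lem:exp}(a) applies.

\emph{Two elements of $H$, with $y\le a$.} All four values of $v$ lie in the range where $\varphi$ is linear, and $\mu=1/k$. By Lemma~\ref{lem:split}(e), we have $\partial_{ee'}\Phi(S)\le\frac1{200k^2}+4n^{-6}\le\frac1{4k^2}$, so Lemma~\ref{lem:exp}(a) applies.

\emph{Two elements of $H$, with $y>a$.} On all four sets we have $e^{-\Phi}=e^{-p(S)/k}\,h(v)$, where $h=e^{-\varphi}$. By Lemma~\ref{lem:split}(c) and (e), the differences $\partial_ev$ and $\partial_{e'}v$ are positive, and $\partial_{ee'}v\le0$. Since $h$ is convex and decreasing, it follows that $\partial_{ee'}(h\circ v)(S)\ge0$.
\end{proof}

Finally, we compare the output of the algorithm to the hidden solution.

\begin{lemma}
On the function $f$, the algorithm does not achieve a $1-1/e-\eps$ approximation.
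\end{lemma}
\begin{proof}
The algorithm is deterministic. By Lemma~\ref{lem:valid}, its execution on $f$ is the same as its execution against the adversary. Let $A$ be its output, and suppose that $|A|\le k$. Then $A$ is listed, and Lemma~\ref{lem:listed} and (\ref{eq:few}) give
\[ \Phi(A)\le\frac{(1-\gamma(1-\theta))|A|}{k}+\frac{\gamma u(T+1)L}{k\ell}\le1-\gamma(1-\theta)+\frac\gamma4\le1-\frac\gamma2. \]
Hence $f(A)\le1-e^{-1+\gamma/2}\le1-\frac1e-\frac{\gamma}{2e}$.

On the other hand, $p(H)\ge0$ and $v(H)\ge(1-\eta)k$, so $e^{-\Phi(H)}\le1+\eta-v(H)/k\le2\eta$. Thus $f(\OPT)\ge f(H)\ge1-\gamma/50$. Since $\eps=\gamma/8$, we obtain
\[ \Big(1-\frac1e-\eps\Big)f(\OPT)\ge1-\frac1e-\frac\gamma8-\frac\gamma{50}>1-\frac1e-\frac\gamma{2e}\ge f(A).\qedhere \]
\end{proof}

This completes the proof of Theorem~\ref{thm:lower}.

\section{Deterministic Submodular Maximization Algorithm}
\label{sec:upper}

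In this section we prove Theorem~\ref{thm:upper}. The notation of Section~\ref{sec:lower} is not used here. We may assume that $f(\emptyset)=0$, since subtracting $f(\emptyset)$ only makes the guarantee harder to meet, and that $f(\OPT)>0$. The algorithm is given a value $\Gamma$ with $f(\OPT)\le\Gamma\le2f(\OPT)$. One of the values $2^j\max_ef(\{e\})$ with $0\le j\le\lceil\log k\rceil$ has this property, so we run all of them in parallel and keep the best result. Let
\[ s=\Big\lfloor\frac{\eps k}{\rho(\lfloor\log n\rfloor+1)}\Big\rfloor. \]
If $s=0$, then $k=O(\rho\log n/\eps)$ and we run Greedy. We therefore assume that $s\ge1$.

We first describe the sequences that replace random samples. Given a non-empty set $U\subseteq V$, let $b=\lceil\log|U|\rceil$ and $w=\max\{1,\lceil b/\ln\rho\rceil\}$, and fix a surjection $\pi:\{0,1\}^b\to U$. Choose $h_1,\dots,h_s\in[w]^b$ such that
\begin{equation}
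\label{eq:design}
\sum_{j<i}2^{|\{r\,:\,h_i(r)=h_j(r)\}|}\le\rho s\qquad\text{for every }i.
\end{equation}
This is a weak design \cite{RRV02}. If $h_i$ is uniformly random, each term has expectation $(1+1/w)^b\le\rho$. We can therefore find the vectors one at a time, by searching through the $w^b\le2^{bw}$ candidates.

A \emph{seed} is a table $\sigma\in\{0,1\}^{b\times w}$. Position $i$ \emph{reads} the $b$ cells $(r,h_i(r))$, and $x_i(\sigma)$ is the image under $\pi$ of the bits in those cells. Let
\[ Q_i(\sigma)=\{x_j(\sigma')\ :\ j<i,\text{ and }\sigma'\text{ differs from }\sigma\text{ only in cells that position }i\text{ reads}\}. \]
By (\ref{eq:design}), we have $|Q_i(\sigma)|\le\rho s$. We split each set $Q_i(\sigma)$, in a fixed way, into at most $\rho$ \emph{pieces} of size at most $s$. For a current solution $S$ and a threshold $\tau>0$, define
\begin{align*}
A(\sigma)&=\{x_i(\sigma)\ :\ f(x_i(\sigma)\,|\,S\cup\{x_1(\sigma),\dots,x_{i-1}(\sigma)\})\ge\tau\},\\
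U_i(\sigma)&=\{e\in U\ :\ f(e\,|\,S\cup Q_i(\sigma))\ge\tau\}.
\end{align*}

\begin{algorithm}[h]
\caption{The input is a monotone submodular function $f$, a cardinality bound $k$, parameters $\eps$ and $\rho$, and an estimate $\Gamma$ of $f(\OPT)$.}
\label{alg:det}
\begin{algorithmic}[1]
\State $S=\emptyset$, $\used=0$, $\tau=\Gamma/k$
\For{$\lceil3/\eps\rceil+2$ phases}
  \State $U=V$
  \While{$U\ne\emptyset$}
    \If{$\used+s>k$}
      \State \Return $S$ \label{line:full}
    \EndIf
    \State In one round, find every $A(\sigma)$, every $U_i(\sigma)$, and $f(P|S)$ for every piece $P$
    \If{$|A(\sigma)|\ge s/4$ for some $\sigma$}
      \State $\used\gets\used+|A(\sigma)|$, $S\gets S\cup A(\sigma)$ \label{line:addA}
    \ElsIf{$f(P|S)\ge\tau s$ for some piece $P$}
      \State $\used\gets\used+s$, $S\gets S\cup P$ \label{line:addP}
    \Else
      \State $U\gets U_i(\sigma)$ for some $i$ and $\sigma$ with $|U_i(\sigma)|<|U|/2$ \label{line:filter}
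    \EndIf
  \EndWhile
  \State $\tau\gets\tau/(1+\eps)$
\EndFor
\State \Return $S$ \label{line:end}
\end{algorithmic}
\end{algorithm}

The algorithm is given in Algorithm~\ref{alg:det}. Each iteration of the while loop either adds a set of density at least $\tau$ or discards more than half of $U$ (see Lemma~\ref{lem:dichotomy}). The sets $Q_i(\sigma)$ that justify the discarding are not added to the solution. The test for line~\ref{line:addP} ensures that their value is small (see Lemma~\ref{lem:phase}).

\subsection{The analysis of Algorithm~\ref{alg:det}}

We first show that line~\ref{line:filter} can always be carried out.

\begin{lemma}
\label{lem:dichotomy}
Every seed satisfies $f(A(\sigma)|S)\ge\tau|A(\sigma)|$. Moreover, either $|A(\sigma)|\ge s/4$ for some $\sigma$, or $|U_i(\sigma)|<|U|/2$ for some $i$ and $\sigma$.
\end{lemma}
\begin{proof}
Call position $i$ \emph{successful} if it passes the test in the definition of $A(\sigma)$. Since $\tau>0$, the successful positions hold distinct elements. By submodularity, each of them has marginal gain at least $\tau$ on top of $S$ and the earlier successful elements. This proves the first statement.

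Suppose that $|U_i(\sigma)|\ge|U|/2$ for all $i$ and $\sigma$, and choose $\sigma$ uniformly at random. Fix $i$, and condition on the cells that position $i$ does not read. This determines $Q_i(\sigma)$ and $U_i(\sigma)$, while $x_i(\sigma)$ is still the image of a uniformly random string. Thus $x_i(\sigma)\in U_i(\sigma)$ with probability at least $|U|/2^{b+1}\ge1/4$. In that event position $i$ is successful, because $Q_i(\sigma)$ contains $x_1(\sigma),\dots,x_{i-1}(\sigma)$. Hence $\E[|A(\sigma)|]\ge s/4$.
\end{proof}

Next we show that a completed phase gives an upper bound on the optimum.

\begin{lemma}
\label{lem:phase}
A phase executes line~\ref{line:filter} at most $\lfloor\log n\rfloor+1$ times. If a phase with threshold $\tau$ ends with $U=\emptyset$, then $f(\OPT)-f(S)\le(1+\eps)k\tau$.
\end{lemma}
\begin{proof}
The first statement holds because each execution more than halves $U$. Let $Q$ be the union of the sets $Q_i(\sigma)$ used on line~\ref{line:filter} during the phase. When such a set was used, each of its pieces had marginal gain less than $\tau s$, and the solution has only grown since then. By submodularity,
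\[ f(Q|S)\le(\lfloor\log n\rfloor+1)\,\rho\,\tau s\le\eps k\tau. \]
Every element was discarded at some point in the phase, so $f(e|S\cup Q)<\tau$ for all $e\in V$. Therefore $f(\OPT)\le f(S\cup Q)+k\tau\le f(S)+(1+\eps)k\tau$.
\end{proof}

\begin{lemma}
The algorithm takes $O(\rho\log n/\eps)$ rounds. Each round uses $2^{O(\log^2n/\log\rho)}$ queries and time.
\end{lemma}
\begin{proof}
Lines~\ref{line:addA} and~\ref{line:addP} increase $\used$ by at least $s/4$, and $\used$ never exceeds $k$. They are therefore executed at most $4k/s=O(\rho\log n/\eps)$ times. By Lemma~\ref{lem:phase}, line~\ref{line:filter} is executed $O(\log n/\eps)$ times. The queries of an iteration depend only on $S$ and $U$, so they form one round. Their number and the remaining work are $2^{bw}\,\mathrm{poly}(n)$, and $bw\le b^2/\ln\rho+b$.
\end{proof}

\begin{lemma}
The output is feasible, and its value is at least $(1-1/e-O(\eps))f(\OPT)$.
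\end{lemma}
\begin{proof}
Feasibility follows from $|S|\le\used\le k$. Throughout a phase with threshold $\tau$, we have $f(\OPT)-f(S)\le(1+\eps)^2k\tau$. In the first phase this follows from the choice of $\Gamma$, and in the later phases from Lemma~\ref{lem:phase}. An iteration that increases $\used$ by $j$ increases $f(S)$ by at least
\[ j\tau\ge\frac{j}{(1+\eps)^2k}\big(f(\OPT)-f(S)\big). \]
By induction,
\[ f(\OPT)-f(S)\le\exp\Big(-\frac{\used}{(1+\eps)^2k}\Big)f(\OPT). \]
If the algorithm returns on line~\ref{line:full}, then $\used>k-s\ge(1-\eps)k$, and the right-hand side is at most $e^{-1+3\eps}f(\OPT)$. If it returns on line~\ref{line:end}, then Lemma~\ref{lem:phase} applied to the last phase gives
\[ f(\OPT)-f(S)\le(1+\eps)^{-\lceil3/\eps\rceil}\,\Gamma\le\Gamma/8\le f(\OPT)/e.\qedhere \]
\end{proof}

Theorem~\ref{thm:upper} follows by rescaling $\eps$.

\section{Lower Bound for the Multilinear Extension}
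\label{sec:multilinear}

In this section we prove Theorem~\ref{thm:multilinear}. We construct two functions that agree on all of the queries, where the second one gives a bonus to sets of high complexity. Let $n$ be large, and set
\[ \ell=\log n,\qquad\theta=\frac{c_0\log(3\ell^2)}{\ell},\qquad k=\lfloor1/\theta\rfloor=\Theta\Big(\frac{\log n}{\log\log n}\Big),\qquad x=\Big(\frac kn,\dots,\frac kn\Big). \]
Run the algorithm at the point $x$ on the monotone submodular function $f_0(S)=1-\max\{e^{-3},e^{-|S|/k}\}$. Let $\cQ_1$ be the list of all of its queries, and suppose for contradiction that $|\cQ_1|\le n^{k/5}$. Let $z_1=(n,\cQ_1)$. For $|S|\le3k$, define
\[ \kappa(S)=\frac{K(S|z_1)}{k\ell},\qquad\Phi(S)=\frac{|S|}{k}+\frac1{100}\max\Big\{0,\ \kappa(S)-\frac14\Big\}^2. \]
Let $f_1$ be the function obtained from $\Phi$ as in Lemma~\ref{lem:exp}(b), with $M=3k$ and $\eta=e^{-3}$.

\begin{lemma}
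The function $f_1$ is monotone and submodular, and it agrees with $f_0$ on every query. The multilinear extensions of the two functions satisfy $F_1(x)\ge F_0(x)+0.0008$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:complexity} with $t=1$ and $\Delta=\theta\ell$ gives $-\theta/k\le\partial_e\kappa\le(1+\theta)/k$ and $\partial_{ee'}\kappa\le\theta/k\le1/k^2$. In particular, $\kappa\le3+o(1)$. On $(-\infty,4]$, the function $s\mapsto\max\{0,s-1/4\}^2$ has first derivative in $[0,8]$ and second derivative in $[0,2]$. By (\ref{eq:chain}),
\[ \partial_e\Phi\ge\frac{0.9}{k},\qquad\partial_{ee'}\Phi\le\frac1{100}\Big(\frac8{k^2}+\frac8{k^2}\Big)\le\frac1{4k^2}. \]
Also $\Phi\ge3$ on the sets of size $3k$. By Lemma~\ref{lem:exp}, the function $f_1$ is monotone and submodular.

Every query $A$ has $K(A|z_1)\le\log|\cQ_1|+O(1)\le k\ell/4$, so it receives no bonus. Both functions equal $1-e^{-3}$ on the sets of size at least $3k$. Hence they agree on every query.

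Let $R=V(k/n)$, and let $P$ be its distribution. With probability $1-o(1)$, we have $0.9k\le|R|\le1.1k$. By Kraft's inequality, with probability at least $1-1/n$, we have
\[ K(R|z_1)\ge\log(1/P(R))-\ell\ge|R|\log(n/k)-\ell. \]
When both events occur, $\kappa(R)\ge3/4$, and therefore $f_1(R)-f_0(R)\ge e^{-1.1}(1-e^{-1/400})>0.00083$. Since $f_1\ge f_0$ on all sets, the last statement follows.
\end{proof}

The algorithm returns the same estimate on $f_0$ and on $f_1$, and this estimate cannot be within $1/3000$ of both $F_0(x)$ and $F_1(x)$. Thus the algorithm makes more than $n^{k/5}=n^{\Omega(\log n/\log\log n)}$ queries, which proves Theorem~\ref{thm:multilinear}.

\begin{thebibliography}{HRSV00}

\bibitem[AUV26]{AUV26}
M.~Adamczyk, R.~Ueltzen, and J.~Vondr\'ak.
Optimal universal sets for submodular functions.
arXiv:2611.23637, 2026.

\bibitem[BF24]{BF24}
N.~Buchbinder and M.~Feldman.
Deterministic algorithm and faster algorithm for submodular maximization subject to a matroid constraint.
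In \emph{FOCS}, 2024. arXiv:2408.03583.

\bibitem[BF25]{BF25}
N.~Buchbinder and M.~Feldman.
Extending the extension: Deterministic algorithm for non-monotone submodular maximization.
In \emph{STOC}, 2025. arXiv:2409.14325.

\bibitem[BRS19a]{BRS19a}
E.~Balkanski, A.~Rubinstein, and Y.~Singer.
An exponential speedup in parallel running time for submodular maximization without loss in approximation.
In \emph{SODA}, 2019.

\bibitem[BRS19b]{BRS19b}
E.~Balkanski, A.~Rubinstein, and Y.~Singer.
An optimal approximation for submodular maximization under a matroid constraint in the adaptive complexity model.
In \emph{STOC}, 2019.

\bibitem[BS18]{BS18}
E.~Balkanski and Y.~Singer.
The adaptive complexity of maximizing a submodular function.
In \emph{STOC}, 2018.

\bibitem[BV14]{BV14}
A.~Badanidiyuru and J.~Vondr\'ak.
Fast algorithms for maximizing submodular functions.
In \emph{SODA}, 2014.

\bibitem[CDK21]{CDK21}
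Y.~Chen, T.~Dey, and A.~Kuhnle.
Best of both worlds: Practical and theoretically optimal submodular maximization in parallel.
In \emph{NeurIPS}, 2021.

\bibitem[CQ19]{CQ19}
C.~Chekuri and K.~Quanrud.
Submodular function maximization in parallel via the multilinear relaxation.
In \emph{SODA}, 2019.

\bibitem[CUV26]{CUV26}
C.~Chekuri, R.~Ueltzen, and J.~Vondr\'ak.
Universal set families for maximization of nonnegative submodular and XOS functions.
arXiv:2609.19528, 2026.

\bibitem[EN19]{EN19}
A.~Ene and H.~L. Nguy\~{\^{e}}n.
Submodular maximization with nearly-optimal approximation and adaptivity in nearly-linear time.
In \emph{SODA}, 2019. arXiv:1804.05379.

\bibitem[ENV19]{ENV19}
A.~Ene, H.~L. Nguy\~{\^{e}}n, and A.~Vladu.
Submodular maximization with matroid and packing constraints in parallel.
In \emph{STOC}, 2019.

\bibitem[FMZ19]{FMZ19}
M.~Fahrbach, V.~Mirrokni, and M.~Zadimoghaddam.
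Submodular maximization with nearly optimal approximation, adaptivity and query complexity.
In \emph{SODA}, 2019.

\bibitem[HRSV00]{HRSV00}
D.~Hammer, A.~Romashchenko, A.~Shen, and N.~Vereshchagin.
Inequalities for Shannon entropy and Kolmogorov complexity.
\emph{Journal of Computer and System Sciences}, 60(2), 2000.

\bibitem[KUW88]{KUW88}
R.~M. Karp, E.~Upfal, and A.~Wigderson.
The complexity of parallel search.
\emph{Journal of Computer and System Sciences}, 36(2), 1988.

\bibitem[LLV20]{LLV20}
W.~Li, P.~Liu, and J.~Vondr\'ak.
A polynomial lower bound on adaptive complexity of submodular maximization.
In \emph{STOC}, 2020. arXiv:2002.09130.

\bibitem[LV08]{LV08}
M.~Li and P.~Vit\'anyi.
\emph{An Introduction to Kolmogorov Complexity and Its Applications}.
Springer, third edition, 2008.

\bibitem[NW78]{NW78}
G.~L. Nemhauser and L.~A. Wolsey.
Best algorithms for approximating the maximum of a submodular set function.
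\emph{Mathematics of Operations Research}, 3(3), 1978.

\bibitem[NW94]{NW94}
N.~Nisan and A.~Wigderson.
Hardness vs randomness.
\emph{Journal of Computer and System Sciences}, 49(2), 1994.

\bibitem[NWF78]{NWF78}
G.~L. Nemhauser, L.~A. Wolsey, and M.~L. Fisher.
An analysis of approximations for maximizing submodular set functions I.
\emph{Mathematical Programming}, 14(1), 1978.

\bibitem[RRV02]{RRV02}
R.~Raz, O.~Reingold, and S.~Vadhan.
Extracting all the randomness and reducing the error in Trevisan's extractors.
\emph{Journal of Computer and System Sciences}, 65(1), 2002.

\bibitem[SJS10]{SJS10}
B.~Steudel, D.~Janzing, and B.~Sch\"olkopf.
Causal Markov condition for submodular information measures.
In \emph{COLT}, 2010.

\bibitem[Tre01]{Tre01}
L.~Trevisan.
Extractors and pseudorandom generators.
\emph{Journal of the ACM}, 48(4), 2001.

\bibitem[Von13]{Von13}
J.~Vondr\'ak.
Symmetry and approximability of submodular maximization problems.
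\emph{SIAM Journal on Computing}, 42(1), 2013.

\end{thebibliography}

\end{document}
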